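\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{kor}[satz]{Corollary}
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\DD}{{\bf D}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\pf}{\noindent{\sc Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}{\bf Supersingular Hecke modules and symmetric
$(\varphi^r,\Gamma)$-modules:\\ a uniform proof}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $k$ be a finite field of characteristic $p$, let $G$ be a split reductive group over $\QQ_p$ with connected center, and let $\HH$ be its pro-$p$-Iwahori Hecke $k$-algebra. Grosse-Kl\"onne constructed a functor from $\HH$-modules to \'etale $(\varphi^r,\Gamma)$-modules. For each classical group in turn he matched the standard supersingular $\HH$-modules with certain symmetric $(\varphi^r,\Gamma)$-modules. We give a short proof which is the same for all root systems having a minuscule coweight. It yields the bijection for ${\rm GL}_{d+1}$ and ${\rm GSp}_{2d}$. For ${\rm SO}_{2d+1}$ and ${\rm GSO}_{2d}$ the original statement needs correction, and we determine the image and the fibres of the functor exactly.
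\end{abstract}

\tableofcontents

\section{Introduction}

Let $k$ be a finite field of characteristic $p$. Let $G$ be a split reductive group over $\QQ_p$, with split maximal torus $T$ and pro-$p$-Iwahori Hecke $k$-algebra $\HH$. In \cite{I}, Grosse-Kl\"onne starts from a semiinfinite chamber gallery $C^{(\bullet)}$, a period $\phi$ of it of length $r$, and a compatible cocharacter $\tau$ of $T$. From these he builds a functor $M\mapsto\DD(M)=\DD(\Theta_*\VV_M)$ from finite dimensional $\HH$-modules to \'etale $(\varphi^r,\Gamma)$-modules over $k((t))$. In \cite{II} he chooses such data for ${\rm GSp}_{2d}$, ${\rm SO}_{2d+1}$, ${\rm GSO}_{2d}$ and ${\rm GL}_{d+1}$. The main result there (Corollaries 4.6, 4.11, 4.16 and Theorem 4.17) asserts that the functor is a bijection from the standard supersingular modules, or from packets of them for ${\rm SO}_{2d+1}$, onto the $C$-, $B$-, $D$- or $A$-symmetric $(\varphi^r,\Gamma)$-modules.

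The proof in \cite{II} treats the four types separately. It checks the conditions on $\phi$ by computing powers of matrices and comparing lengths, it evaluates the functor by a duality lemma from \cite{I}, and it compares both sides with auxiliary sets of digit strings. Our purpose is to replace this by one argument, which has three steps.

First, the chosen data all come from a closed walk in the Weyl group orbit of $\tau$. The conditions on $\phi$ then reduce to the single equation $\langle\alpha^{(j)},\tau\rangle=1$. Second, a standard supersingular module restricts to a sum of characters of a subalgebra of $\HH$, permuted by the group $\Omega$ of elements of length zero. The homology which defines the functor has one summand for each character. Its defining presentation shows that this summand is $k((t))/k[[t]]$, and the associated one-dimensional $(\varphi^r,\Gamma)$-module can be read off. Third, this assignment is $\Omega$-equivariant, and the symmetric modules are just the sums over $\Omega$-orbits. Bijectivity thus becomes a question about the lattice $X_*(T)$, namely whether it is the direct sum of $\ZZ\tau$ and the coroot lattice.

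The answer is yes for ${\rm GL}_{d+1}$ and ${\rm GSp}_{2d}$, and the bijection follows. (For ${\rm GSp}_{2d}$ a sign in the definition of $C$-symmetry must be changed.) The answer is no for the orthogonal groups, and {\it for these and odd $p$ the statements printed in \cite{II} are false}. For ${\rm SO}_{2d+1}$ the functor is not constant on packets, and for ${\rm GSO}_{2d}$ it is neither injective nor surjective. We give counterexamples and prove the exact replacements, Corollaries \ref{corB} and \ref{corD}. All comparisons refer to the arXiv version of \cite{II}. The argument also covers the types $E_6$ and $E_7$, whose details are not carried out there.

We use no result of \cite{II}. From \cite{I} we use the construction of the functor, recalled in subsection \ref{functor}, and from Vign\'eras \cite{V1}, \cite{V2} the list of characters of the affine Hecke algebra. The idea of multiplying ${\rm SL}_2(\FF_p)$-relations along the gallery is Grosse-Kl\"onne's, who in \cite{I} credits Emerton \cite{Em} for the cyclic modules that arise. Section 2 uses standard manipulations with $\varphi$ and $\psi$, as in Berger \cite{Be}. The condition on our walks is the one defining Peterson's minuscule Weyl group elements, see \cite{St}. Packets of Hecke modules were studied for ${\rm SL}_n$ by Kozio{\l} \cite{Koz}. Later work concerns ${\rm GL}_n$ (\cite{GK3}, \cite{Sch}) or general coefficient systems (\cite{Koh}); we know of no other proof of the theorem of \cite{II}.

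Section 2 contains two lemmas on one-dimensional $(\varphi^r,\Gamma)$-modules. Section 3 proves the general result, Theorem \ref{main}. Section 4 specializes it to the four classical groups, and section 5 to $E_6$ and $E_7$.

\section{One-dimensional $(\varphi^r,\Gamma)$-modules}

For $x\in\ZZ_p^\times$ put
$$\nu=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\sigma=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\gamma(x)=\begin{pmatrix}x&0\\0&1\end{pmatrix}.$$
Let ${\mathfrak N}_0=\nu^{\ZZ_p}$ and $\Gamma=\gamma(\ZZ_p^\times)$. Then $k[[{\mathfrak N}_0]]=k[[t]]$ with $t=[\nu]-1$. Fix $r\ge1$ and put $q=p^r$. The field $k((t))$ carries the continuous $k$-algebra endomorphisms $\varphi^r(t)=t^q$ and $\gamma(x)(t)=(1+t)^x-1$. An \'etale $(\varphi^r,\Gamma)$-module is a finite dimensional $k((t))$-vector space with commuting semilinear actions of $\varphi^r$ and $\Gamma$, such that the image of $\varphi^r$ spans it and $\Gamma$ acts continuously. For $s\in\ZZ/(p-1)$ we read $x^s$ in $\FF_p\subset k$. Let $U=1+tk[[t]]$.

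\begin{lem}\label{rankone}
Every one-dimensional \'etale $(\varphi^r,\Gamma)$-module has a basis $g$ with
$$\varphi^rg\in\xi\,t^{n+1-q}\,Ug,\qquad\gamma(x)g\in x^s\,Ug\quad(x\in\ZZ_p^\times),$$
where $1\le n\le q-1$, $s\in\ZZ/(p-1)$ and $\xi\in k^\times$. Sending the module to $(n,s,\xi)$ is a bijection from isomorphism classes to such triples with $n\equiv0$ modulo $p-1$.
\end{lem}

\pf Write $\varphi^rg=Fg$. Replacing $g$ by $fg$ multiplies $F$ by $\partial f=\varphi^r(f)/f$. We have $\partial t=t^{q-1}$ and $\partial k^\times=1$. Moreover $\partial$ is bijective on $U$, with inverse $u\mapsto\prod_{i\ge0}\varphi^{ri}(u)^{-1}$. Hence there is a basis $g$, unique up to $k^\times$, for which $F=\xi t^a$ with $1-q<a\le0$. Put $n=a+q-1$. Any basis as in the statement lies in $k^\times Ug$, and so gives the same leading terms.

Write $\gamma(x)g=c_xg$. The commutation of $\gamma(x)$ with $\varphi^r$ reads
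\begin{equation}\label{comm}\partial c_x=(\gamma(x)(t)/t)^a.\end{equation}
The right side is a unit with constant term $x^a$. So (\ref{comm}) is solvable for all $x$ if and only if $p-1$ divides $a$. In that case the solutions are units, and there is exactly one for each constant term $c_x(0)\in k^\times$. The map $x\mapsto c_x(0)$ is a character, hence is $x\mapsto x^s$ for a unique $s$. Thus $(n,s,\xi)$ determines the module.

Conversely, given a triple, let $c_x$ be the solution of (\ref{comm}) with constant term $x^s$. It is continuous in $x$, by the formula for $\partial^{-1}$. Both $c_{xy}$ and $c_x\cdot\gamma(x)(c_y)$ solve the equation for $xy$ and have the same constant term. They are therefore equal, and we get an action of $\Gamma$.\epf

We denote this module by $\DD(n,s,\xi)$, and we call the $\kappa_j\in[0,p-1]$ with $n=\sum_{j=0}^{r-1}\kappa_jp^j$ its digits.

Every element of an \'etale module is uniquely a sum $\sum_{i=0}^{q-1}(1+t)^i\varphi^r(v_i)$, and $\psi^r$ is the operator which sends it to $v_0$. It satisfies $\psi^r(f\varphi^r(v))=\psi^r(f)v$ for $f\in k((t))$. Since $v_i$ is recovered by applying $\psi^r(1+t)^{-i}$, a $k((t))$-linear map which commutes with $\psi^r$ also commutes with $\varphi^r$. On $k((t))$ the binomial theorem gives $\psi^r(t^{aq+b})=(-1)^bt^a$ for $0\le b<q$. Hence
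\begin{equation}\label{psi}\psi^r(t^wk[[t]])=t^{\lfloor w/q\rfloor}k[[t]]\quad(w\in\ZZ),\qquad\psi^r(t^{q-1})=1.\end{equation}

\noindent{\bf Definition:} Let $L$ be a torsion $k[[t]]$-module with commuting semilinear actions of $\varphi^r$ and $\Gamma$. Let $k[[t]]$ act on $L^*={\rm Hom}_k(L,k)$ by $(f\ell)(v)=\ell(fv)$. An \'etale $(\varphi^r,\Gamma)$-module is {\it attached to} $L$ if its underlying space is $L^*[1/t]$, and if $\psi^r\ell=\ell\circ\varphi^r$ and $\gamma(x)\ell=\ell\circ\gamma(x)^{-1}$ for $\ell\in L^*$.\medskip

By the remark before (\ref{psi}), a direct sum decomposition of $L$ induces one of the attached module.

\begin{lem}\label{read}
Let $\DD$ be attached to $L$. Suppose that $L\cong k((t))/k[[t]]$ as a $k[[t]]$-module, and that a nonzero $m\in L$ satisfies
$$tm=0,\qquad t^n\varphi^rm=\xi^{-1}m,\qquad\gamma(x)m=x^{-s}m$$
with $1\le n\le q-1$. Then $\DD\cong\DD(n,s,\xi)$.
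\end{lem}

\pf Choose $g\in L^*$ with $g(m)=1$. Then $L^*=k[[t]]g$ is free of rank one, and $(fg)(m)=f(0)$. From $(\gamma(x)g)(m)=x^s$ we get $\gamma(x)g\in x^sUg$.

Write $\varphi^rg=Fg$. For $f\in k[[t]]$ we have $\psi^r(ft^ng)=\psi^r(ft^n/F)g$. This element lies in $L^*$, and its value at $m$ is $g(ft^n\varphi^rm)=f(0)\xi^{-1}$. So $\psi^r(ft^n/F)$ is a power series with constant term $f(0)\xi^{-1}$. If $w$ is the valuation of $t^n/F$, then (\ref{psi}) gives $\lfloor w/q\rfloor=0<\lfloor(w+1)/q\rfloor$. Hence $w=q-1$. Taking $f=1$ we find that $t^n/F$ has leading coefficient $\xi^{-1}$. Thus $F\in\xi t^{n+1-q}U$.\epf

\section{Periodic chamber galleries and the functor $\DD$}

\subsection{Cycles in a minuscule orbit}

Let $G$ be the group of $\QQ_p$-points of a split connected reductive group with connected center $Z$ and irreducible root system $\Phi$. Let $T_0$ be the maximal compact subgroup of $T$ and $Q\subset X_*(T)$ the coroot lattice. Choose simple roots $\alpha_1,\ldots,\alpha_d$, and let $-\alpha_0$ be the highest root. Write $N_\alpha$ for the root groups and $N=\prod_{\alpha>0}N_\alpha$. For a chamber $D$ of the apartment of $T$ let $I_D$ be its Iwahori subgroup. Let $C$ be the standard chamber, for which $I_C$ is the preimage of the positive Borel subgroup modulo $p$, and let $I_0\subset I_C$ be the pro-$p$-Iwahori subgroup.

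We have $N(T)/ZT_0=W_{\rm aff}\rtimes\Omega$. Here $W_{\rm aff}$ is generated by the reflections $s_0,\ldots,s_d$ in the faces $F_0,\ldots,F_d$ of $C$, and $\Omega$ is the stabilizer of $C$. Taking linear parts identifies $\Omega$ with the group of elements of the finite Weyl group which permute $\alpha_0,\ldots,\alpha_d$; its order is the index of connection (\cite{Bou}, \S2.3). We write $\omega\alpha_i=\alpha_{\omega(i)}$.

A homomorphism {\it of type $i$} is a root homomorphism $\iota:{\rm SL}_2(\QQ_p)\to G$ for $\alpha_i$ with $\iota({\mathfrak N}_0)=I_C\cap N_{\alpha_i}$. Then $\iota({\rm SL}_2(\ZZ_p))$ fixes $F_i$, and $\iota(\sigma)$ lifts $s_i$.

Fix a noncentral $\tau\in X_*(T)$ which is minuscule, that is, $\langle\alpha,\tau\rangle\in\{0,1\}$ for all $\alpha>0$.\medskip

\noindent{\bf Definition:} A {\it cycle} for $\tau$ is a word $\beta=(\beta(0),\ldots,\beta(r-1))$ in the letters $0,\ldots,d$, containing $0$ exactly once, such that the cocharacters $\tau_0=\tau$, $\tau_{j+1}=\tau_j-\alpha^\vee_{\beta(j)}$ satisfy
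$$\langle\alpha_{\beta(j)},\tau_j\rangle=1\quad(0\le j<r),\qquad\tau_r=\tau.$$

Given a cycle, choose $\iota_j$ of type $\beta(j)$ for $0\le j<r$ and put $\sigma_j=\iota_j(\sigma)$. Extend $\beta(j)$, $\tau_j$, $\iota_j$ and $\sigma_j$ periodically to all $j\ge0$. Choose $z\in ZT_0$ and put
$$\phi=\sigma_0\cdots\sigma_{r-1}z,\qquad g_{ar+b}=\phi^a\sigma_0\cdots\sigma_{b-1}\quad(a\ge0,\ 0\le b<r),$$
$$C^{(j)}=g_jC,\qquad\alpha^{(j)}=g_j\alpha_{\beta(j)}.$$
Here $N(T)$ acts on roots and cocharacters through the finite Weyl group. The chambers $C^{(j)}$ and $C^{(j+1)}$ share the face $g_jF_{\beta(j)}$, and $\phi C^{(j)}=C^{(j+r)}$.

\begin{lem}\label{cycle}
(a) A cycle for $\tau$ exists.

(b) The relation $\sum_{j=0}^{r-1}\alpha^\vee_{\beta(j)}=0$ generates all relations between $\alpha_0^\vee,\ldots,\alpha_d^\vee$. Every letter occurs in $\beta$, and $i$ occurs as often as $\omega(i)$ for $\omega\in\Omega$.

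(c) For all $j\ge0$ we have $\langle\alpha^{(j)},\tau\rangle=1$, and $I_{C^{(j+1)}}\cap N$ is a subgroup of index $p$ in $I_{C^{(j)}}\cap N$. The element $\phi$ commutes with $\tau(\ZZ_p^\times)$.
\end{lem}

\pf (a) Start from $\mu=s_{\alpha_0}\tau=\tau+\alpha_0^\vee$. As long as $\mu$ is not dominant, pick $i\ge1$ with $\langle\alpha_i,\mu\rangle=-1$ and replace $\mu$ by $s_{\alpha_i}\mu=\mu+\alpha_i^\vee$. This process ends at $\tau$. Read the letters backwards and append $0$.

(b) The relation holds because $\tau_r=\tau$. It generates because $\alpha_1^\vee,\ldots,\alpha_d^\vee$ is a basis of $Q$ and $0$ occurs once. As $-\alpha_0^\vee$ is dominant, it involves every simple coroot. Finally, $\Omega$ must fix the unique generating relation with positive coefficients.

(c) By definition $\tau_{j+1}=s_{\alpha_{\beta(j)}}\tau_j$, so $\tau_j=g_j^{-1}\tau$. Hence $\phi$ fixes $\tau$, and $\langle\alpha^{(j)},\tau\rangle=\langle\alpha_{\beta(j)},\tau_j\rangle=1$. In particular $\alpha^{(j)}>0$. Passing from $C$ to $s_iC$ shrinks $I_C\cap N_{\alpha_i}$ by the index $p$ and leaves $I_C\cap N_\alpha$ unchanged for $\alpha\ne\pm\alpha_i$. Conjugate this by $g_j$, and use $I_D\cap N=\prod_{\alpha>0}(I_D\cap N_\alpha)$.\epf

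\noindent{\bf Remark:} The following serves only to match our $\phi$ with the matrices of \cite{II}. Let $G^+$ be the subgroup generated by the root groups, and let $z\in Z$. Then {\it every lift of $s_{\beta(0)}\cdots s_{\beta(r-1)}$ in $zG^+$ equals $\sigma_0\cdots\sigma_{r-1}z$ for suitable $\iota_j$.} Indeed, two such lifts differ by a product of elements $\alpha^\vee(c)$ with $c\in\ZZ_p^\times$. Precomposing $\iota_j$ with conjugation by $\gamma(c)$ multiplies $\sigma_0\cdots\sigma_{r-1}$ by $(\alpha^{(j)})^\vee(c)$. These coroots span $Q$, since $(\alpha^{(j)})^\vee$ is congruent to $\alpha_{\beta(j)}^\vee$ modulo the $\alpha^\vee_{\beta(i)}$ with $i<j$.

\subsection{The functor $\DD$}\label{functor}

Let $\HH={\rm End}_{k[G]}({\rm ind}_{I_0}^G{\bf 1})^{\rm op}$, and let $T_g\in\HH$ be the operator of the double coset $I_0gI_0$. Lemma \ref{cycle}(c) says that $(C^{(\bullet)},\phi,\tau)$ satisfies the hypotheses of \cite{I}. The construction there also involves an identification $\Theta$ of half trees. It is built from topological generators $\nu_j$ of $I_{C^{(j)}}\cap N_{\alpha^{(j)}}$, and as in \cite{II} we take $\nu_j=g_j\iota_j(\nu)g_j^{-1}$. For a finite dimensional $\HH$-module $M$ the construction has three stages (\cite{I}, sections 2--7).\medskip

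(D1) There is a $G$-equivariant coefficient system $\VV_M$ on the chambers and codimension one faces of the building. We have $\VV_M(C)=M$, and $g\in ZT_0$ acts on it as $T_{g^{-1}}$. Let $\iota$ be of type $i$. Let $S$ be the quotient ${\rm SL}_2(\FF_p)$ or ${\rm PSL}_2(\FF_p)$ through which ${\rm SL}_2(\ZZ_p)$ acts at $F_i$ via $\iota$, and let $\HH_S\subset\HH$ be the Hecke algebra of $(S,\langle\nu\rangle)$. Then $\VV_M(F_i)=({\rm ind}_{\langle\nu\rangle}^S{\bf 1})\otimes_{\HH_S}M$, with the natural map from $M$ as transition map.

(D2) The half tree $\overline{\mathfrak X}_+$ consists of the ${\mathfrak N}_0$-translates of vertices ${\mathfrak v}_j$ ($j\ge0$) and edges ${\mathfrak e}_j$ ($j\ge1$). The edge ${\mathfrak e}_j$ joins ${\mathfrak v}_{j-1}$ to ${\mathfrak v}_j$, and both ${\mathfrak v}_j$ and ${\mathfrak e}_j$ have stabilizer ${\mathfrak N}_0^{p^j}$. The coefficient system $\Theta_*\VV_M$ on it is equivariant for ${\mathfrak N}_0$, $\varphi^r$ and $\Gamma$. Its values at ${\mathfrak e}_j$ and ${\mathfrak v}_j$ are $\VV_M(g_jC)$ and $\VV_M(g_jF_{\beta(j)})$, with the transition maps of $\VV_M$. On these spaces $\nu^{p^j}$ acts as $\nu_j$, and $\varphi^r$ acts as $\phi$. On the subspace $M$ of the value at ${\mathfrak v}_0$, the element $\gamma(x)$ acts as $\tau(x)$.

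(D3) $\DD(M)$ is the \'etale $(\varphi^r,\Gamma)$-module attached to $H_0(\overline{\mathfrak X}_+,\Theta_*\VV_M)$.\medskip

We also need a classical fact on ${\rm SL}_2(\FF_p)$ (see \cite{I}, Lemma 2.5 and its proof). Let $0\le a\le p-1$. Let $\HH_S$ act on a line $km$ so that $T_{{\rm diag}(x,x^{-1})}$ acts as $x^{-a}$, and $T_\sigma$ acts as $-1$ if $a=p-1$ and as $0$ otherwise. Then $({\rm ind}_{\langle\nu\rangle}^S{\bf 1})\otimes_{\HH_S}km\cong{\rm Sym}^a(k^2)$, with $m$ corresponding to $X^a$. Here $\nu X=X$, $\nu Y=X+Y$ and $\sigma X=Y$, so that
\begin{equation}\label{local}tm=0,\qquad t^a\sigma m=a!\,m.\end{equation}
Since $a!\ne0$ in $k$ and the dimension is $a+1$, these relations present ${\rm Sym}^a(k^2)$ as a $k[[t]]$-module on the generators $m$ and $\sigma m$.

\subsection{Supersingular modules}

Let $\HH'\subset\HH$ be the subalgebra spanned by the $T_g$ with $g\in N(T)$ mapping to $W_{\rm aff}$. By \cite{V1}, Propositions 2 and 3, and \cite{V2}, the characters $\chi$ of $\HH'$ correspond bijectively to the pairs $(\lambda,k_\bullet)$ consisting of a character $\lambda:ZT_0\to k^\times$ and integers $k_0,\ldots,k_d\in[0,p-1]$ with $\lambda(\alpha_i^\vee(x))=x^{k_i}$. Namely, $\chi(T_g)=\lambda(g)^{-1}$ for $g\in ZT_0$. For $\iota$ of type $i$, the value $\chi(T_{\iota(\sigma)})$ is $-1$ if $k_i=p-1$ and $0$ otherwise.\medskip

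\noindent{\bf Definition:} The character $\chi$ is {\it supersingular} if $k_\bullet$ is neither $(0,\ldots,0)$ nor $(p-1,\ldots,p-1)$. The modules $M(\chi)=\HH\otimes_{\HH'}\chi$ with $\chi$ supersingular are called {\it standard supersingular}.\medskip

Choose lifts $\dot\omega\in N(T)$ of the $\omega\in\Omega$. By the braid relations the $T_{\dot\omega}$ are invertible, normalize $\HH'$, and form a basis of $\HH$ over $\HH'$. So $M(\chi)$ is the direct sum of the lines $kT_{\dot\omega}\otimes1$, on which $\HH'$ acts by the characters
$$\chi^\omega=\big(\lambda(\dot\omega\,\cdot\,\dot\omega^{-1}),\ (k_{\omega(i)})_i\big).$$
Each line generates $M(\chi)$. It follows that $M(\chi')\cong M(\chi)$ if and only if $\chi'=\chi^\omega$ for some $\omega$.\medskip

\noindent{\bf Definition:} A {\it parameter} is a triple $y=(k_\bullet,s,\xi)$ with $s\in\ZZ/(p-1)$, $\xi\in k^\times$ and $k_\bullet\in[0,p-1]^{d+1}$, where $k_\bullet$ is neither $(0,\ldots,0)$ nor $(p-1,\ldots,p-1)$, and $\sum_{j=0}^{r-1}k_{\beta(j)}\equiv0$ modulo $p-1$. Put
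$$\DD(y)=\DD\Big(\sum_{j=0}^{r-1}k_{\beta(j)}p^j,\ s,\ \xi\Big),\qquad\varrho(k_\bullet)=\prod_{j=0}^{r-1}k_{\beta(j)}!\ \in k^\times.$$

By Lemma \ref{cycle}(b), $\DD(y)$ determines $y$, and the congruence says precisely that $\alpha_i^\vee\mapsto k_i$ defines a homomorphism $k_\bullet:Q\to\ZZ/(p-1)$. A supersingular $\chi=(\lambda,k_\bullet)$ therefore has a parameter
$$y(\chi)=\big(k_\bullet,\ s,\ \lambda(z)^{-1}\varrho(k_\bullet)^{-1}\big),\qquad\mbox{where }\lambda(\tau(x))=x^{-s}.$$

\begin{pro}\label{compute}
For supersingular $\chi$ we have $\DD(M(\chi))\cong\bigoplus_{\omega\in\Omega}\DD(y(\chi^\omega))$.
\end{pro}

\pf By (D1) and (D2), the decomposition of $M=M(\chi)$ into lines decomposes the values of $\Theta_*\VV_M$, compatibly with the transition maps. So it decomposes the $k[[t]]$-module $H_0(\overline{\mathfrak X}_+,\Theta_*\VV_M)$. Let $km$ be one of the lines and $L$ the corresponding summand. Denote the character of $km$ by $(\lambda,k_\bullet)$ and its parameter by $(k_\bullet,s,\xi)$. Put $\kappa_j=k_{\beta(j)}$ and $m_j=g_jm$.

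The element $[\nu_j]-1$ acts at ${\mathfrak v}_j$ as $[\nu^{p^j}]-1=t^{p^j}$. Translate (\ref{local}) by $g_j$. We find that the summand at ${\mathfrak v}_j$ is the $k[[t^{p^j}]]$-module with generators $m_j,m_{j+1}$ and relations
\begin{equation}\label{pres}t^{p^j}m_j=0,\qquad t^{p^j\kappa_j}m_{j+1}=c_jm_j.\end{equation}
Here $c_j=\kappa_j!\,\lambda(z)$ if $r$ divides $j+1$, and $c_j=\kappa_j!$ otherwise. To form $H_0$ one induces these modules to $k[[t]]$, takes their direct sum, and identifies the two copies of each $m_j$, $j\ge1$. Thus $L$ is the $k[[t]]$-module with generators $m_0,m_1,\ldots$ and relations (\ref{pres}) for all $j\ge0$.

Put $n_j=\sum_{i<j}\kappa_ip^i$, so that $n_j<p^j$. The assignment
$$L\longrightarrow k((t))/k[[t]],\qquad m_j\longmapsto c_0\cdots c_{j-1}\,t^{-n_j-1}$$
respects (\ref{pres}). It is surjective, because some $\kappa_j$ is nonzero and so $n_j\to\infty$. By (\ref{pres}), $L$ is the increasing union of the $k[[t]]m_j$, and $t^{n_j}m_j=c_0\cdots c_{j-1}m$ is killed by $t$. So the map is also injective.

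We have $\varphi^rm_j=m_{j+r}$ and $\gamma(x)m=x^{-s}m$. As $L$ is generated over $k[[t]]$ by the $(\varphi^r)^am$, it is stable under $\varphi^r$ and $\Gamma$. Finally,
$$t^{n_r}\varphi^rm=t^{n_r}m_r=c_0\cdots c_{r-1}m=\xi^{-1}m.$$
By Lemma \ref{read}, the summand of $\DD(M)$ attached to $L$ is $\DD(n_r,s,\xi)$.\epf

For $\omega\in\Omega$ we have $\tau-\omega\tau\in Q$, and we put
\begin{equation}\label{act}(k_\bullet,s,\xi)^\omega=\big((k_{\omega(i)})_i,\ s+k_\bullet(\tau-\omega\tau),\ \xi\big).\end{equation}
This is a right action on parameters, since $\tau-\omega\omega'\tau=(\tau-\omega\tau)+\omega(\tau-\omega'\tau)$.\medskip

\noindent{\bf Definition:} An \'etale $(\varphi^r,\Gamma)$-module is {\it symmetric} if it is isomorphic to $\DD[y]=\bigoplus_{\omega\in\Omega}\DD(y^\omega)$ for some parameter $y$.

\begin{satz}\label{main}
Suppose that $z\in Z$. Let $\chi$ be supersingular and let $y=(k_\bullet,s,\xi)$ be a parameter.

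(a) We have $y(\chi^\omega)=y(\chi)^\omega$ and $\DD(M(\chi))\cong\DD[y(\chi)]$.

(b) We have $\DD(M(\chi))\cong\DD[y]$ if and only if $y=y(\chi^\omega)$ for some $\omega\in\Omega$.

(c) Suppose that $ZT_0/T_0$ is infinite cyclic and generated by $z$. Then the characters with parameter $y$ correspond bijectively to the homomorphisms $X_*(T)\to\ZZ/(p-1)$ which extend $k_\bullet$ and send $\tau$ to $-s$. If $Z=1$ the same holds for $\xi=\varrho(k_\bullet)^{-1}$, and no other $\xi$ occurs.
\end{satz}

\pf (a) Let $\chi=(\lambda,k_\bullet)$ have second parameter $s$. Then
$$\lambda(\dot\omega\tau(x)\dot\omega^{-1})=\lambda(\tau(x))\,\lambda((\tau-\omega\tau)(x))^{-1}=x^{-s-k_\bullet(\tau-\omega\tau)}.$$
The third parameter is unchanged under $\omega$, because $z$ is central and $\varrho$ is $\Omega$-invariant by Lemma \ref{cycle}(b). Now apply Proposition \ref{compute}.

(b) By the Jordan--H\"older theorem, $\DD[y]$ determines the modules $\DD(y^\omega)$ up to order. So it determines the orbit of $y$, and it clearly depends only on this orbit. Now use (a).

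(c) A character $\lambda$ of $T_0$ is the same as a homomorphism $\bar\lambda:X_*(T)\to\ZZ/(p-1)$, via $\lambda(\mu(x))=x^{\bar\lambda(\mu)}$. The first two entries of $y$ prescribe $\bar\lambda$ on $Q$ and at $\tau$. The third prescribes $\lambda(z)$, which is arbitrary in the first case and equals $1$ in the second.\epf

\begin{kor}\label{bij}
Suppose that $X_*(T)=Q\oplus\ZZ\tau$ and that $z\in Z$ generates $ZT_0/T_0$. Then $M\mapsto\DD(M)$ is a bijection from the isomorphism classes of standard supersingular modules to those of symmetric modules.
\end{kor}

\pf By Theorem \ref{main}, $\chi\mapsto y(\chi)$ is an $\Omega$-equivariant bijection. The two sets in question are the sets of $\Omega$-orbits on its source and target.\epf

\section{Classical matrix groups}

We take the groups, the cocharacters $\tau$ and the words $\beta$ of \cite{II}. In each case we list the $\tau_j$, which shows that $\beta$ is a cycle, and we write out (\ref{act}). Both can be done modulo the center, in the standard coordinates $e_i$ of \cite{Bou}. Throughout, $\alpha_i=e_i-e_{i+1}$ for $1\le i\le d-1$, and $\delta=\frac12(e_1+\cdots+e_d)$. We write $E_d$ for the identity matrix. A one-dimensional module has the form $\DD(y)$ exactly when its digits $\kappa_j$ depend only on the letter $\beta(j)$ and are neither all $0$ nor all $p-1$.

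\subsection{Type $\tilde C_d$}

Let $G={\rm GSp}_{2d}(\QQ_p)$ with $d\ge2$, so that $\alpha_d=2e_d$ and $\alpha_0=-2e_1$. Take
$$\tau(x)={\rm diag}(xE_d,E_d),\qquad\beta=(d,d-1,\ldots,1,0),\qquad z=p\cdot{\rm id}.$$
The $\tau_j$ are $\delta,\ \delta-e_d,\ \ldots,\ \delta-e_1,\ \delta$. The matrix $\phi$ of \cite{II} lies in $z\,{\rm Sp}_{2d}(\QQ_p)=zG^+$.

We have $\Omega=\{1,u\}$ with $ue_i=-e_{d+1-i}$. Thus $u(i)=d-i$ and $\tau-u\tau=2\delta=\sum_{i=1}^di\alpha_i^\vee$. So the symmetric modules are the sums $\DD_1\oplus\DD_2$ with $\DD_1=\DD(y)$ and
$$\kappa_i(\DD_2)=\kappa_{d-i}(\DD_1),\qquad\xi(\DD_2)=\xi(\DD_1),\qquad s(\DD_2)-s(\DD_1)=\sum_{i=0}^di\,\kappa_i(\DD_2).$$
We call them {\it $C$-symmetric}.

\begin{kor}\label{corC}
The functor $\DD$ induces a bijection between the isomorphism classes of standard supersingular $\HH$-modules and those of $C$-symmetric \'etale $(\varphi^{d+1},\Gamma)$-modules.
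\end{kor}

\pf The cocharacters of ${\rm Sp}_{2d}$ form the lattice $Q$, and $\tau(x)$ has similitude factor $x$. So Corollary \ref{bij} applies.\epf

\noindent{\bf Remark:} Condition (3C) of \cite{II} has $\kappa_i(\DD_1)$ in the last sum, which changes its sign. The computation in the proof of Corollary 4.6 there gives the same sign as ours.

\subsection{Type $\tilde B_d$}

Let $G={\rm SO}_{2d+1}(\QQ_p)$ with $d\ge3$, so that $\alpha_d=e_d$, $\alpha_0=-e_1-e_2$ and $X_*(T)=\ZZ^d$. Take
$$\tau=e_1,\qquad\beta=(1,2,\ldots,d-1,d,d-1,\ldots,2,0),\qquad z=1.$$
The $\tau_j$ are $e_1,\ldots,e_d,-e_d,\ldots,-e_2,e_1$.

We have $\Omega=\{1,u\}$, where $u$ changes the sign of $e_1$. It interchanges the letters $0$ and $1$, and $\tau-u\tau=2\tau=\alpha_1^\vee-\alpha_0^\vee$. So $\DD[y]=\DD_1\oplus\DD_2$, where $\DD_1=\DD(y)$, the digits of $\DD_2$ are those of $\DD_1$ in reverse order, $\xi(\DD_2)=\xi(\DD_1)$ and $s(\DD_2)-s(\DD_1)=k_1-k_0$. Following \cite{II}, we call $\DD[y]$ {\it $B$-symmetric} if $\xi=\varrho(k_\bullet)^{-1}$ and $k_d$ is even; we drop the parity condition if $p=2$. Two standard supersingular modules are in the same {\it packet} if their vectors $k_\bullet$ agree up to $\Omega$.

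\begin{kor}\label{corB}
(i) The functor $\DD$ induces a bijection between the isomorphism classes of standard supersingular $\HH$-modules and those of $B$-symmetric \'etale $(\varphi^{2d-1},\Gamma)$-modules with $s(\DD_1)+s(\DD_2)=0$.

(ii) It induces a bijection between the packets and the $B$-symmetric modules taken up to twist by characters of $\Gamma$.
\end{kor}

\pf We have $X_*(T)=Q+\ZZ\tau$ and $Q\cap\ZZ\tau=2\ZZ\tau$. By Theorem \ref{main}(c), the map $\chi\mapsto y(\chi)$ is injective, and its image is given by $\xi=\varrho(k_\bullet)^{-1}$ and
\begin{equation}\label{condB}2s+k_1-k_0=0\quad\mbox{in }\ZZ/(p-1).\end{equation}
The left side is $s(\DD_1)+s(\DD_2)$. We have $k_0+k_1+k_d+2\sum_{i=2}^{d-1}k_i\equiv0$. Hence for given $k_\bullet$, equation (\ref{condB}) has a solution $s$ if and only if $p=2$ or $k_d$ is even. Now (i) follows from Theorem \ref{main}(b). A twist adds the same constant to $s(\DD_1)$ and $s(\DD_2)$. So twist classes correspond to $\Omega$-orbits of these vectors $k_\bullet$, and so do packets.\epf

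\noindent{\bf Remarks:} (a) Corollary 4.11 of \cite{II} is (ii) without the twists. This fails for odd $p$. Take $k_1=p-1$ and all other $k_i=0$. Then $s=0$ and $s=\frac{p-1}2$ give two members of one packet with non-isomorphic images. For $p\ge5$ the $B$-symmetric module with $s=1$ is not an image at all.

(b) The matrix $\phi$ of \cite{II} may correspond to some $z\ne1$ in $T_0$. By Proposition \ref{compute} this affects only the scalars $\xi$, so (a) applies to it as well. The choice $z=1$ produces the value of $\xi$ required in \cite{II}. Also, when $k_d=p-1$, only the characters with $\bar\lambda(e_d)=0$ are admitted there. This loses no vector $k_\bullet$, so (ii) holds with either convention.

\subsection{Type $\tilde D_d$}

Let $G={\rm GSO}_{2d}(\QQ_p)$ with $d\ge4$, so that $\alpha_d=e_{d-1}+e_d$ and $\alpha_0=-e_1-e_2$. Take
$$\tau(x)={\rm diag}(xE_{d-1},E_d,x),\qquad\beta=(d-1,\ldots,1,d,d-2,\ldots,2,0),\qquad z=p\cdot{\rm id}.$$
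The $\tau_j$ are $\delta-e_i$ for $i=d,\ldots,1$, then $\delta-e_1-e_i-e_d$ for $i=d-1,\ldots,2$, and then $\delta-e_d$ again. In \cite{II} the reflections are lifted to involutions, with the lifts of $s_0,s_d$ conjugate to those of $s_1,s_{d-1}$. Their product along $\beta$ is therefore trivial in the abelian group $G/G^+$, and the remark after Lemma \ref{cycle} applies.

We have $\Omega=\{1,u,v,vu\}$. Here $u$ changes the signs of $e_1$ and $e_d$, and $ve_i=-e_{d+1-i}$, except that $ve_1=e_d$ if $d$ is odd. So $u$ interchanges the letters $0,1$ and the letters $d-1,d$. We have $v(i)=d-i$, except that $v(0)=d-1$ and $v(1)=d$ if $d$ is odd. The element $\tau-v\tau$ is $e_2+\cdots+e_{d-1}$ for even $d$ and $e_2+\cdots+e_{d-1}-e_d$ for odd $d$, while $\tau-u\tau=e_1-e_d$. Hence
$$k_\bullet(\tau-u\tau)=\sum_{i=1}^{d-1}k_i,\qquad
k_\bullet(\tau-v\tau)=\sum_{i=2}^{d-2}(i-1)k_i+\Big\lfloor\frac{d-1}2\Big\rfloor k_{d-1}+\Big\lfloor\frac{d-2}2\Big\rfloor k_d.$$
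The {\it $D$-symmetric} modules are the sums $\DD[y]$ of
$$\DD_{11}=\DD(y),\qquad\DD_{12}=\DD(y^u),\qquad\DD_{21}=\DD(y^v),\qquad\DD_{22}=\DD(y^{vu}).$$

The lattice $X_*(T)=\ZZ^d\oplus\ZZ\tau$ contains $Q\oplus\ZZ\tau$ with index two. For odd $p$ let $\eta$ be the quadratic character of $ZT_0$ with $\eta(z)=1$ and $\bar\eta(Q\oplus\ZZ\tau)=0$. For $\chi=(\lambda,k_\bullet)$ put $\chi\eta=(\lambda\eta,k_\bullet)$.

\begin{kor}\label{corD}
For $p=2$ the functor $\DD$ induces a bijection between the isomorphism classes of standard supersingular $\HH$-modules and those of $D$-symmetric \'etale $(\varphi^{2d-2},\Gamma)$-modules. For odd $p$ it induces a bijection between the packets $\{M(\chi),M(\chi\eta)\}$ and the isomorphism classes of $D$-symmetric modules with $k_{d-1}\equiv k_d$ modulo $2$.
\end{kor}

\pf The quotient $X_*(T)/(Q\oplus\ZZ\tau)$ is generated by $e_d$, and $2e_d=\alpha_d^\vee-\alpha_{d-1}^\vee$. By Theorem \ref{main}(c), the characters with parameter $y$ correspond to the solutions $a\in\ZZ/(p-1)$ of $2a=k_d-k_{d-1}$. For $p=2$ there is exactly one. For odd $p$ there are two characters $\chi$ and $\chi\eta$ if $k_{d-1}\equiv k_d$ modulo $2$, and none otherwise. Now apply Theorem \ref{main}(b).\epf

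\noindent{\bf Remarks:} (a) Corollary 4.16 of \cite{II} asserts the first statement for all $p$. Let $p$ be odd. If $k_1=p-1$ and all other $k_i$ vanish, then $k_\bullet$ has trivial stabilizer in $\Omega$. So $M(\chi)$ and $M(\chi\eta)$ are not isomorphic, although they have the same image. If $k_1=p-2$, $k_{d-1}=1$ and all other $k_i$ vanish, then $\DD[y]$ is not an image.

(b) The digits of $\DD_{11}$ are $(k_{d-1},\ldots,k_1,k_d,k_{d-2},\ldots,k_2,k_0)$. Substituting this in the formulae above gives conditions (1)--(7) in the definition of $D$-symmetry in \cite{II}, with one exception. For even $d$ it is $\DD_{22}$, not $\DD_{21}$, whose digits are those of $\DD_{11}$ reversed, so these two must be interchanged in condition (4).

(c) For odd $d$, \cite{II} uses $p^2\cdot{\rm id}$ in place of $p\cdot{\rm id}$, taking it for a generator of $ZT_0/T_0$. But $p\cdot{\rm id}={\rm diag}(p^2E_d,E_d)\,{\rm diag}(p^{-1}E_d,pE_d)$ lies in $G$ for every $d$.

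\subsection{Type $\tilde A_d$}

Let $G={\rm GL}_{d+1}(\QQ_p)$ with $d\ge1$, so that $\alpha_d=e_d-e_{d+1}$ and $\alpha_0=e_{d+1}-e_1$. Take
$$\tau=-e_{d+1},\qquad\beta=(d,d-1,\ldots,1,0),\qquad z=-p\cdot{\rm id}.$$
The $\tau_j$ are $-e_{d+1},-e_d,\ldots,-e_1,-e_{d+1}$. The matrix $\phi$ of \cite{II} has determinant $(-p)^{d+1}$, so it lies in $zG^+$.

Read indices modulo $d+1$. The group $\Omega$ is generated by $u:e_i\mapsto e_{i+1}$. We have $u(i)=i+1$ and $\tau-u^j\tau=-(\alpha_0^\vee+\cdots+\alpha_{j-1}^\vee)$. So the symmetric modules are the sums $\bigoplus_{j=0}^d\DD_j$ with $\DD_0=\DD(y)$ and
$$\kappa_i(\DD_j)=\kappa_{i-j}(\DD_0),\qquad\xi(\DD_j)=\xi(\DD_0),\qquad s(\DD_0)-s(\DD_j)=\sum_{i=1}^j\kappa_{-i}(\DD_0).$$
These are the {\it $A$-symmetric} modules of \cite{II}.

\begin{kor}\label{corA}
The functor $\DD$ induces a bijection between the isomorphism classes of standard supersingular $\HH$-modules and those of $A$-symmetric \'etale $(\varphi^{d+1},\Gamma)$-modules.
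\end{kor}

\pf We have $\ZZ^{d+1}=Q\oplus\ZZ\tau$, so Corollary \ref{bij} applies.\epf

\section{Exceptional groups of type $\tilde E_6$ and $\tilde E_7$}

Let $\Phi$ be of type $E_6$ or $E_7$, and take a cycle from Lemma \ref{cycle}(a). Its length is one more than the height of $-\alpha_0^\vee$, that is, $r=12$ or $r=18$. For every $G$ with connected center, Theorem \ref{main} sends the standard supersingular modules to symmetric modules of dimension $3$ or $2$.

For a suitable $G$ this is a bijection. Let $P$ be the coweight lattice and $\bar\tau\in P$ a minuscule coweight; it generates $P/Q$. Define $G$ by the cocharacter lattice
$$X_*(T)=\{(\mu,a)\in P\times\ZZ\ |\ \mu-a\bar\tau\in Q\},$$
with coroots $(\alpha^\vee,0)$ and with the roots acting through the first factor. The projection to $P$ is surjective, so the center is connected. For $\tau=(\bar\tau,1)$ we have $X_*(T)=Q\oplus\ZZ\tau$. Hence Corollary \ref{bij} applies to any $z\in Z$ generating $ZT_0/T_0$.\medskip

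\noindent{\bf Remark:} The only property used here is that $\bar\tau$ generates $P/Q$. This also holds in type $B_d$, where $G={\rm GSpin}_{2d+1}$, and in type $D_d$ with $d$ odd. For these groups the functor is a bijection onto all symmetric modules, for every $p$ and without packets.

\end{document}
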